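\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\  \rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of Hamidoune's bound on the spheres\\ of a point-transitive relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamidoune showed that a point-transitive reflexive relation $\Gamma$ of finite degree $r$ satisfies
$$|\Gamma^{j}(v)\setminus \Gamma^{j-1}(v)|\ge r-1$$
whenever $\Gamma^j(v)\cap\Gamma^-(v)=\{v\}$. We give a short self-contained proof by an extremal
choice and a count of pairs. It needs no atoms, no induction and no additive transform, and it makes
no distinction between finite and infinite relations. The Caccetta-H\"aggkvist conjecture for
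vertex-transitive graphs and Shepherdson's zero-sum theorem follow at once.
\end{abstract}

\section{Introduction}

A theorem of Shepherdson \cite{Shepherdson} says that, given $s\ge1$ nonzero elements of an abelian
group of order $n$, one can write $0$ as a sum of at least one and at most $\lceil n/s\rceil$ of them,
repetitions being allowed. For directed graphs, the corresponding statement is the conjecture of Caccetta
and H\"aggkvist \cite{CH}, made earlier for regular graphs by Behzad, Chartrand and Wall \cite{BCW}:
minimum outdegree $d$ and girth $g$ should force at least $1+d(g-1)$ vertices. Hamidoune \cite{HEJC}
settled the vertex-transitive case in 1981. In 2006, motivated by a conjecture of Seymour on the growth
of balls, he obtained the following local result \cite{Hspheres}.

\medskip
{\em If $\Gamma$ is a point-transitive reflexive relation of finite degree $r$, and if $j\ge 1$ and
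$\Gamma^j(v)\cap\Gamma^-(v)=\{v\}$, then
$$|\Gamma^{j}(v)\setminus \Gamma^{j-1}(v)|\ge r-1.$$}

For finite relations and $j=2$, this is now also a consequence of Seymour's second neighbourhood
conjecture, recently proved in \cite{OAI} and again in \cite{BCCT}. For general $j$ we know of three
approaches.

The proof in \cite{Hspheres} is an induction on $r$. It relies on the structure of atoms \cite{HATOM}
and has separate cases according to the sizes of the atoms of $\Gamma$ and of its reverse. It is written
for finite relations, and was extended to infinite ones in \cite{Hiter}.

A finite relation can also be lifted to its automorphism group, as in Nathanson's account \cite{Nat} of
the vertex-transitive Caccetta-H\"aggkvist theorem. The work is then done by the theorem of Scherk
\cite{Scherk} and Kemperman \cite{Kemperman} on product sets, which is proved there with a pair of
additive transforms.

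The closest work to ours is Hamidoune's paper \cite{HMoser}, which develops ideas of Mader \cite{Mader}.
It proves the bound $|\Gamma(F)\setminus F|\ge r-1$ for all finite sets $F$ with
$F\cap\Gamma^-(v)=\{v\}$, assuming finite indegree as well as finite outdegree. The argument shows that
there is a unique smallest such set of minimum boundary, and counts the arcs of an auxiliary subrelation
defined by these sets. This settles the finite case. The infinite case takes a second argument: the weak
atoms are shown to partition the relation into finite point-transitive pieces, the finite case is applied
to one piece, and the boundary outside that piece is estimated separately.

We prove the same bound as Proposition \ref{source}. The extremal set, the use of submodularity and the
idea of reversing pairs come from \cite{HMoser,Mader}, and Claim 2 below is a variant of a lemma in
\cite{HMoser}. The simplification has two sources. First, we count all the points of the extremal set,
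not only the neighbours of $v$ in it. This gives the bound directly, with no auxiliary subrelation and no
uniqueness statement. Second, the inequality behind Claim 2 also supplies a finite set inside which the
count can be made, so that the whole argument for infinite relations disappears. In particular, no
assumption on indegrees is needed. Nothing is quoted from the literature in the proofs.

\section{Terminology}

We follow the language of \cite{Hspheres}. A {\em relation} is a pair $\Gamma=(V,E)$ with
$E\subset V\times V$, that is, a directed graph in which loops are permitted. The set $V$ may be
infinite. For $x\in V$ and $X\subset V$, put
$$\Gamma(x)=\{y:(x,y)\in E\},\qquad \Gamma^-(x)=\{y:(y,x)\in E\},\qquad
\Gamma(X)=\bigcup_{x\in X}\Gamma(x).$$
Iterated images are defined by $\Gamma^0(x)=\{x\}$ and $\Gamma^j(x)=\Gamma(\Gamma^{j-1}(x))$.

The relation is {\em reflexive} if $x\in\Gamma(x)$ for all $x$. In that case $\Gamma^j(x)$ is the ball of
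radius $j$ about $x$. It is {\em point-transitive} if any point can be sent to any other by an
automorphism. In that case $|\Gamma(x)|$ is independent of $x$ and is called the {\em degree}. The
{\em girth} of a loopless relation is the least length of a directed cycle.

\section{Boundaries}

Let $\Gamma$ be reflexive with every $\Gamma(x)$ finite. The {\em boundary} of a finite set $X$ is
$\partial(X)=\Gamma(X)\setminus X$, so that
$$|\partial(X)|=|\Gamma(X)|-|X|.$$
We call $x$ a {\em source} of $X$ if $X\cap\Gamma^-(x)=\{x\}$. Equivalently, $x\in X$ and
$x\notin\Gamma(X\setminus\{x\})$. Such a set $X$ is called an $x$-Moser set in \cite{HMoser}.

\begin{proposition}\label{source}
In a point-transitive reflexive relation $\Gamma=(V,E)$ of finite degree $r$, every finite set $F$ with a
source satisfies $|\partial(F)|\ge r-1$.
\end{proposition}

\begin{proof}
Among the finite sets with a source, choose $K$ with $|\partial(K)|$ minimum and, subject to this, with
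$|K|$ minimum. It suffices to prove the bound for $K$. For each $x\in V$, fix an image $K_x$ of $K$ under
an automorphism, such that $x$ is a source of $K_x$.

\medskip
\noindent{\bf Claim 1.} {\em If $Y$ is finite, $y\in Y$ and $K_y\not\subset Y$, then
$|\partial(Y\cup K_y)|<|\partial(Y)|$.}

\smallskip
The set $Z=Y\cap K_y$ has source $y$ and is smaller than $K$, so $|\partial(Z)|>|\partial(K_y)|$. Since
$\Gamma(Z)\subset\Gamma(Y)\cap\Gamma(K_y)$, we obtain
$$|\Gamma(Y\cup K_y)|-|\Gamma(Y)|\ \le\ |\Gamma(K_y)|-|\Gamma(Z)|\ <\ |K_y|-|Z|\ =\ |Y\cup K_y|-|Y|.$$

\noindent{\bf Claim 2.} {\em If $y\in K_x\setminus\{x\}$, then $x\in\Gamma(K_y)\setminus\Gamma(y)$.}

\smallskip
We have $x\notin\Gamma(y)$, as $x$ is a source of $K_x$. Suppose that $x\notin\Gamma(K_y)$. Then $x$ is a
source of $K_x\cup K_y$. Also $K_y\not\subset K_x$, because these sets have equal size and
$x\in K_x\setminus K_y$. Claim 1 gives $|\partial(K_x\cup K_y)|<|\partial(K_x)|$, against the choice of
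$K$.

\medskip
Now take a nonempty finite set $A\subset V$ with $|\partial(A)|$ minimum (for finite $V$, one may take
$A=V$). By Claim 1, $K_x\subset A$ for all $x\in A$. Count the pairs $(x,y)\in A\times A$ with
$y\in K_x\setminus\{x\}$. Each $x$ occurs exactly $|K|-1$ times as first coordinate. By Claim 2, each $y$
occurs at most $|\Gamma(K_y)\setminus\Gamma(y)|=|\Gamma(K)|-r$ times as second coordinate. Therefore
$|K|-1\le|\Gamma(K)|-r$, that is, $|\partial(K)|\ge r-1$.
\end{proof}

\section{Balls}

We can now read off the main theorem of \cite{Hspheres}, with the weaker hypothesis of \cite{HMoser}.

\begin{theorem}\label{main}
Let $\Gamma=(V,E)$ be a point-transitive reflexive relation of finite degree $r$, let $v\in V$ and let
$j\ge1$. If $\Gamma^{j-1}(v)\cap\Gamma^-(v)=\{v\}$, and in particular if
$\Gamma^{j}(v)\cap\Gamma^-(v)=\{v\}$, then
$$|\Gamma^{j}(v)\setminus\Gamma^{j-1}(v)|\ge r-1.$$
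\end{theorem}

\begin{proof}
Since $v\in\Gamma^{j-1}(v)\subset\Gamma^j(v)$, either hypothesis makes $v$ a source of the finite set
$\Gamma^{j-1}(v)$. The boundary of this set is $\Gamma^{j}(v)\setminus\Gamma^{j-1}(v)$, and
Proposition \ref{source} applies.
\end{proof}

The finiteness of $r$, left implicit in \cite{Hspheres}, cannot be dropped. For the order relation $\le$
on $\mathbb{Q}$, we have $\Gamma^2(v)\cap\Gamma^-(v)=\{v\}$, while $\Gamma^2(v)\setminus\Gamma(v)$ is
empty.

The consequences drawn in \cite{Hspheres} follow. The first contains the vertex-transitive case of
Seymour's conjecture on balls.

\begin{corollary}\label{balls}
Under the hypotheses of Theorem \ref{main}, $|\Gamma^j(v)|\ge 1+(r-1)j$.
\end{corollary}

\begin{proof}
The hypothesis for $j$ implies the hypothesis for each $i$ with $1\le i\le j$. Add the $j$ resulting
inequalities.
\end{proof}

\begin{corollary}[\cite{HEJC}]\label{girth}
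A finite loopless point-transitive relation of degree $d\ge1$ and girth $g$ has at least $1+d(g-1)$
points.
\end{corollary}

\begin{proof}
Add a loop at every point to obtain a relation $\Gamma$ of degree $d+1$. A point other than $v$ in
$\Gamma^{g-2}(v)\cap\Gamma^-(v)$ would give a cycle of length less than $g$ in the original relation. So
Corollary \ref{balls} applies with $j=g-1$.
\end{proof}

\begin{corollary}[\cite{Shepherdson,HEJC}]
Let $S$ be a nonempty subset of a group $G$ of order $n$, with $1\notin S$. Then $1$ is a product of $k$
elements of $S$, not necessarily distinct, for some $k$ with $1\le k\le\lceil n/|S|\rceil$.
\end{corollary}

\begin{proof}
The relation $\Gamma(x)=xS$ on $G$ is loopless and point-transitive, and a shortest cycle gives such a
product with $k=g$. By Corollary \ref{girth},
$g\le 1+\lfloor (n-1)/|S|\rfloor=\lceil n/|S|\rceil$.
\end{proof}

\end{document}
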